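\documentclass[aps,prl,twocolumn,floatfix]{revtex4-2}
\usepackage[colorlinks]{hyperref}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}
\title{Implications of the $W$-boson mass and the leptonic $Z$ width for atomic parity violation in extended gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far collider data fix the weak charges measured in atomic parity violation when the electroweak gauge group is enlarged. We allow any gauge group in which one Higgs doublet of definite charges breaks $SU(2)_L$ and gives the charged leptons their masses. We prove that the nuclear weak charge is bounded from below by a function of the $W$ mass and from above by a function of the leptonic axial coupling of the $Z$. The bounds are exact at tree level, for any number of $W'$ and $Z'$ bosons and any mixing. If all new bosons are neutral, the lower bound is an equality. For bosons above about 1 GeV, the 2026 data give $Q_W({}^{133}{\rm Cs})=-73.25(2)$ in that case, and $-73.28\le Q_W({}^{133}{\rm Cs})\le-73.10$ at $2\sigma$ in general. Such theories can supply at most a fifth of the present $2\sigma$ offset in cesium. We also bound the effect of lighter bosons.
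\end{abstract}

\maketitle

\textit{\underline{Introduction}} - Atomic parity violation (APV) measures the neutral weak interaction at nearly zero momentum transfer, and it is a standard tool in searches for new gauge bosons. A recent evaluation~\cite{ErlerKumar} of the cesium measurement~\cite{Wood} gives the weak charge $Q_W({}^{133}{\rm Cs})=-72.41(42)$. This lies $2\sigma$ above the Standard Model (SM) value $-73.26(1)$. The offset depends on the atomic calculation used~\cite{Porsev,Dzuba,Sahoo}, and it has also been ascribed to an omitted SM correction~\cite{Flambaum}.

To interpret such an offset, one must know which values of $Q_W$ the collider data still allow. Tran Tan and Derevianko~\cite{TTD} converted the CDF value of the $W$ mass $M_W$~\cite{CDF} into a weak charge by rescaling $\sin^2\theta_W\propto M_W^{-2}$ with everything else fixed. The SM predicts $M_W$, so a different value requires new physics, which in general also contributes to $Q_W$ directly. It was left open when the rescaling is valid. Other analyses treat oblique corrections~\cite{MarcianoRosner}, a single $Z'$~\cite{Babu,Diener}, a dark photon~\cite{ThomasWang}, or a dark $Z$~\cite{DLM,Davoudiasl}. They express $Q_W$ through the parameters of the chosen model.

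Some general facts are known. Georgi and Weinberg~\cite{GW} showed that neutrino neutral currents at zero momentum keep their standard form in a wide class of enlarged gauge groups. In the mixing schemes of Refs.~\cite{Bjorken79,HungSakurai}, the only extra low-energy term conserves parity. General bounds on the lightest weak bosons were given in Refs.~\cite{Bjorken77,GW}. With one Higgs doublet, the axial couplings of a light $Z'$ cancel at leading order~\cite{BouchiatFayet,Kahn}. Our mass-matrix argument follows the idea of Ref.~\cite{GW}, and Eq.~\eqref{axial} below is an exact form of that cancellation.

In this paper, we eliminate all parameters of the new gauge sector and confine $Q_W$ between two measured quantities, Eq.~\eqref{main}. We find that $M_W$ determines $Q_W$ when the new bosons are neutral, and gives a lower bound when some are charged. We then bound the corrections from bosons too light for a contact interaction, Eq.~\eqref{finite}. To our knowledge, these bounds are new.

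\underline{\textit{Theory}} - Consider a compact gauge group containing $SU(2)_L\times U(1)_Y$, with arbitrary couplings and kinetic mixing, broken down to electromagnetism. Color plays no role. We make four assumptions.

(i) The known quarks and leptons have their SM isospin and hypercharge. The observed $W$ is the lightest gauge boson of unit charge.

(ii) $SU(2)_L$ is broken only by a doublet $\phi$, with $\langle\phi^0\rangle=v/\sqrt2$, and $\phi^0$ is an eigenstate of every electrically neutral generator. Several doublets with equal eigenvalues count as one. Symmetry breaking by $SU(2)_L$ singlets and Stueckelberg masses are unrestricted.

(iii) The charged-lepton masses come from a Yukawa term $\bar L\,y\,\phi\,\ell_R$ that is invariant under the neutral generators.

(iv) Muon decay is mediated by gauge bosons of unit charge, and parity violation in electron scattering and atoms by neutral gauge bosons. This excludes, e.g., leptoquark exchange.

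The new quark couplings and the new vector couplings of leptons are otherwise free and may depend on the family. Examples are any number of dark photons, gauged $B-L$ or $L_i-L_j$, the gauge sector of the left-right model with $SU(2)_L$ broken by a bidoublet, and chains of $SU(2)$ groups with $\phi$ and the leptons on one site.

We collect the canonically normalized neutral gauge fields into a vector $\bm V_\mu$, so that kinetic mixing is absorbed into the couplings. Their mass terms and flavor-diagonal interactions are
\begin{equation}
\mathcal L\supset\frac12\bm V_\mu^T\mathcal M\bm V^\mu-\sum_f\bar f\gamma^\mu\big(\bm g_V^f-\bm g_A^f\gamma_5\big)f\cdot\bm V_\mu\,.
\end{equation}
Let $\bm t$ be the unit vector along $W^3$, which couples to $gT_3$. Let $\bm u$ be the unit vector along the photon, which couples to the electric charge $eq$. Since $q=T_3+Y$ and the hypercharge direction is orthogonal to $\bm t$,
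\begin{equation}
\bm t\cdot\bm u=\frac eg\,,\quad \bm t\cdot\bm g_V^f=\frac g2T_3^f\,,\quad \bm u\cdot\bm g_V^f=eq_f\,.\label{proj}
\end{equation}
Here $T_3^f$ refers to the left-handed fermion.

Let $\bm h$ be the vector of couplings of $\phi^0$, so that $\bm t\cdot\bm h=-g/2$. By (ii), the neutral generators map $\phi^0$ onto itself, and $\mathcal M$ has no cross terms between the doublet and the singlets. Hence
\begin{equation}
\mathcal M=v^2\bm h\bm h^T+\mathcal M_S\,,\qquad \mathcal M_S\bm t=0\,.\label{mass}
\end{equation}
If $\bm k_L$ and $\bm k_R$ are the flavor matrices of charged-lepton couplings, (iii) reads
\begin{equation}
\bm k_L\,y-y\,\bm k_R=\bm h\,y\,.\label{yukawa}
\end{equation}
The diagonal elements in the mass basis show that $e$, $\mu$, and $\tau$ share the axial coupling $\bm g_A=\bm h/2$. Equation~\eqref{mass} then gives
\begin{equation}
\mathcal M\bm t=-gv^2\bm g_A\,.\label{key}
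\end{equation}

Let $n$ label the massive eigenstates of $\mathcal M$, including the $Z$, and let $m_n$ be their masses. Denote the components of $\bm t$, $\bm g_A$, and $\bm g_V$ along them by $w_n$, $g_{An}$, and $g_{Vn}$. Equation~\eqref{key} becomes
\begin{equation}
g_{An}=-\frac{m_n^2w_n}{gv^2}\,.\label{axial}
\end{equation}

Our inputs are $\alpha$, $G_F$, $M_W$, $M_Z$, and the leptonic axial coupling of the $Z$. We write
\begin{equation}
A^2\equiv\frac{\pi\alpha}{\sqrt2G_F}\,,\qquad \rho_\ell\equiv\frac{2\sqrt2\,g_{AZ}^2}{G_FM_Z^2}\,,
\end{equation}
and define two measures of the weak mixing angle,
\begin{equation}
x_W\equiv\frac{A^2}{M_W^2}\,,\qquad x_Z(1-x_Z)=b\equiv\frac{\rho_\ell A^2}{M_Z^2}\,,\label{xdef}
\end{equation}
where $x_Z$ is the smaller root. In the tree-level SM, $\rho_\ell=1$ and $x_W=x_Z=\sin^2\theta_W$. Numerically, both are close to $0.21$, and $b\approx0.17$.

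\underline{\textit{Calculations}} - We first work at tree level and zero momentum transfer, without expanding in any mass or mixing angle. The weak charge of a target with total vector coupling $\bm g_V$ is
\begin{equation}
Q_W=-\frac{2\sqrt2}{G_F}\sum_n\frac{g_{An}g_{Vn}}{m_n^2}=\frac{4\rho}{g}\sum_nw_ng_{Vn}\,,\label{QWsum}
\end{equation}
where $\rho\equiv1/(\sqrt2G_Fv^2)$. The boson masses have canceled by Eq.~\eqref{axial}. The massive eigenvectors and $\bm u$ form an orthonormal basis, so the last sum equals $\bm t\cdot\bm g_V-(\bm t\cdot\bm u)(\bm u\cdot\bm g_V)$. For a nucleus with $Z$ protons and $N$ neutrons, Eq.~\eqref{proj} gives
\begin{equation}
Q_W=\rho\,(Z-N)-4Zx\,,\quad x\equiv\rho\frac{e^2}{g^2}=\frac{4A^2}{g^2v^2}\,.\label{QW}
\end{equation}
Likewise, $Q_W(p)=-Q_W(e)=\rho-4x$. The whole gauge sector thus enters through $\rho$ and $x$. We now derive three constraints on this pair.

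Let $\mathcal M_c$ be the positive Hermitian matrix of squared masses of the unit-charge bosons, and let $\bm t_c$ be the unit vector along the $SU(2)_L$ field $W^+$. Singlets do not contribute in this direction, so $\bm t_c^\dagger\mathcal M_c\bm t_c=g^2v^2/4$. This expectation value is at least the lowest eigenvalue $M_W^2$. Therefore
\begin{equation}
x\le x_W\,.\label{c1}
\end{equation}

Next, consider muon decay. The current $\bar\nu_L\gamma^\mu\ell_L$ is part of an isotriplet with $Y=0$, so it couples only to gauge fields in such triplets. The neutral member $a$ of a triplet cannot couple to a pair of singlets $\ell_R$. Equation~\eqref{yukawa} then gives $k_{La}=h_a$ times the unit flavor matrix. By isospin symmetry, the electron and muon charged currents have one common coupling vector $\bm l$, with $\bm l^\dagger\bm t_c=g$.

Any right-handed currents produce neutrinos of the other helicity and can only increase the decay rate. Using the Cauchy--Schwarz inequality, we have
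\begin{equation}
4\sqrt2G_F\ge\bm l^\dagger\mathcal M_c^{-1}\bm l\ge\frac{|\bm l^\dagger\bm t_c|^2}{\bm t_c^\dagger\mathcal M_c\bm t_c}=\frac4{v^2}\,,\label{CS}
\end{equation}
that is,
\begin{equation}
\rho\le1\,.\label{c2}
\end{equation}

The third constraint is $|\bm t|^2=1$. The photon contributes $e^2/g^2=x/\rho$ to this norm. By Eq.~\eqref{axial}, the $Z$ contributes $w_Z^2=g^2v^4g_{AZ}^2/M_Z^4=b/(\rho x)$. With a prime marking sums over the new neutral bosons,
\begin{equation}
x+\frac bx=\rho\Big(1-{\sum_n}'w_n^2\Big)\le\rho\,.\label{c3}
\end{equation}

Take $N\ge Z$. Equations~\eqref{c1} and~\eqref{c2} give $-Q_W\le N-Z+4Zx_W$. For the opposite direction, Eqs.~\eqref{c2} and~\eqref{c3} imply $x(1-x)\ge b$, and so $x\ge x_Z$. Equation~\eqref{c3} also gives
\begin{equation}
-Q_W\ge F(x)\equiv(N-Z)\Big(x+\frac bx\Big)+4Zx\,.
\end{equation}
For $x\ge x_Z$, one has $F'(x)\ge F'(x_Z)=2(N+Z)-(N-Z)/x_Z$. This is nonnegative if $(N-Z)/(N+Z)\le2x_Z\approx0.42$. The ratio is $0.17$ for ${}^{133}$Cs, and the condition holds for all heavy atoms used in APV. Hence $-Q_W\ge F(x_Z)=N-Z+4Zx_Z$.

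We have proved our main result. Under (i)--(iv), and for $0\le N-Z\le2x_Z(N+Z)$,
\begin{equation}
Z(1-4x_W)-N\;\le\;Q_W\;\le\;Z(1-4x_Z)-N\,.\label{main}
\end{equation}
If the $W$ is the only charged gauge boson, Eqs.~\eqref{c1} and~\eqref{c2} are equalities. Then, for every $Z$ and $N$,
\begin{equation}
Q_W=Z\left(1-\frac{4A^2}{M_W^2}\right)-N\,.\label{equality}
\end{equation}

The lower bound is thus attained. The upper bound is reached asymptotically. To see this, take $SU(2)_1\times SU(2)_2\times U(1)_Y$ with $\phi$ and the fermions charged under $SU(2)_1$, and a heavy triplet of mass $m$. Here $\mathcal M_c\bm t_c\propto\bm l$, so Eq.~\eqref{CS} is saturated and $\rho=1$. By Eq.~\eqref{axial}, $\sum'w_n^2=O(m^{-4})$, and hence $x-x_Z=O(m^{-4})$. In contrast, $W$--$W'$ mixing makes $x_W-x$ of order $m^{-2}$. The distance of $Q_W$ from the upper bound is therefore a vanishing fraction of the interval.

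Two further bounds follow. Since $x_W^2<b$, the function $x+b/x$ decreases for $x\le x_W$. Equations~\eqref{c1}, \eqref{c2}, and~\eqref{c3} then limit the total admixture of $W^3$ in the new bosons:
\begin{equation}
{\sum_n}'w_n^2\le\eta\equiv1-x_W-\rho_\ell\frac{M_W^2}{M_Z^2}\,.\label{eta}
\end{equation}
For the proton, $\rho-4x\ge b/x-3x\ge b/x_W-3x_W$. Together with $\rho\le1$ and $x\ge x_Z$, this gives
\begin{equation}
1-4x_W-\eta\le Q_W(p)=-Q_W(e)\le1-4x_Z\,.\label{proton}
\end{equation}

We turn to radiative corrections. The largest come from SM fermion loops in the gauge propagators. For neutral extensions whose quark Yukawa terms are also invariant, we can include these loops in Eq.~\eqref{equality} to all orders in the mixing. Every charged fermion then has axial coupling $\pm\bm h/2$, so the loops at zero momentum only redefine $v^2$ in Eq.~\eqref{mass}.

At spacelike momentum transfer $Q$, the neutral propagator is $D=[\mathcal M+Q^2(1+\Pi)]^{-1}$, and Eq.~\eqref{key} gives
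\begin{equation}
-gv^2\bm g_A^TD=\bm t^T-Q^2\,\bm t^T(1+\Pi)D\,.
\end{equation}
As $Q\to0$, only the photon pole survives in the last term, with $Q^2D\to\bm u\bm u^T/(1+\bm u^T\Pi\bm u)$. The physical charge is $4\pi\alpha=e^2/(1+\bm u^T\Pi\bm u)$. Also, $\bm t^T\Pi\bm u=ge\,\Pi_{3q}$, where $\Pi_{3q}$ is the correlator of the isospin and electromagnetic currents. Thus $e^2/g^2$ in Eq.~\eqref{QW} is replaced by $4\pi\alpha[g^{-2}+\Pi_{3q}(0)]$.

With $\Pi_{11}$ defined in the same way for the charged current, the $W$ pole satisfies $g^{-2}+{\rm Re}\,\Pi_{11}(-M_W^2)=1/(4\sqrt2G_FM_W^2)$. Eliminating $g$, we obtain
\begin{equation}
\frac{e^2}{g^2}\to x_W+4\pi\alpha\left[\Pi_{3q}(0)-{\rm Re}\,\Pi_{11}(-M_W^2)\right].\label{loops}
\end{equation}
Neither this expression nor the loop-corrected $\rho$ contains a new coupling. The running of the weak angle is additive and depends on $M_W$ only weakly. To a few percent, the slope is therefore $dQ_W/dM_W=8Zx_W/M_W$, with $x_W=0.215$. The multiplicative running used in Ref.~\cite{TTD} would put $0.239$ in its place.

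For numerical results, we follow the usual practice of adding tree-level shifts to the full SM predictions. We do not compute loops of new particles, nor the changes they induce in SM vertex, box, and bosonic loop diagrams. The numbers below thus assume a weakly coupled new sector. Writing $\delta$ for a deviation from the SM and $\epsilon\equiv-\delta\rho_\ell/\rho_\ell$, we linearize Eq.~\eqref{main}:
\begin{equation}
8Zx_W\frac{\delta M_W}{M_W}\le\delta Q_W\le4Z\,\frac{x_Z(1-x_Z)}{1-2x_Z}\,\epsilon\,.\label{linear}
\end{equation}
For cesium, the left side is $1.18\times10^{-3}\,\delta M_W/{\rm MeV}$. The right side is $64\epsilon$ with the tree-level $x_Z=0.212$, and $73\epsilon$ with the $Z$-scale mixing angle $0.231$. The difference is of higher order, and we use the larger value.

The May 2026 average, which excludes CDF, is $M_W=80.3625(77)$ GeV. The SM prediction is $80.3558(61)$ GeV~\cite{Gfitter}. We obtain $\epsilon$ from the leptonic width $\Gamma_{\ell\ell}=M_Z\Gamma_Z[\sigma^0_{\rm had}/(12\pi R_\ell)]^{1/2}$, assuming that no new boson distorts the $Z$ line shape. The measured (SM) values are $\Gamma_Z=2.4955$ ($2.4945$) GeV, $\sigma^0_{\rm had}=41.480$ ($41.490$) nb, and $R_\ell=20.767$ ($20.750$)~\cite{Gfitter}.

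The relative error of $\Gamma_{\ell\ell}$ is $1.02\times10^{-3}$ from experiment~\cite{LEP} and $0.2\times10^{-3}$ from theory. The measured asymmetries fix its small vector part to $0.1\times10^{-3}$ of the width. Thus
\begin{equation}
\delta M_W=6.7(9.8)\ {\rm MeV},\quad\epsilon=(0.13\pm1.05)\times10^{-3}.\label{inputs}
\end{equation}
Linearizing Eq.~\eqref{eta} gives $\eta\simeq0.79\,\epsilon-1.15\,\delta M_W/M_W$, so $\eta<1.7\times10^{-3}$ at $2\sigma$.

For any number of neutral bosons, we find $\delta Q_W=0.008(12)$, or
\begin{equation}
Q_W({}^{133}{\rm Cs})=-73.25(2)\,.\label{resultA}
\end{equation}
For a general gauge group, with each edge taken at $2\sigma$, we find $-0.02\le\delta Q_W\le0.16$, or
\begin{equation}
-73.28\le Q_W({}^{133}{\rm Cs})\le-73.10\,.\label{resultB}
\end{equation}
This window is nine times narrower than the experimental $2\sigma$ interval. Table~\ref{tab} compares both results with the extracted values.

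If the CDF mass is used instead, Eq.~\eqref{equality} gives $\delta Q_W=0.092(13)$. We do not reproduce the shift of $0.31$ in Eq.~(15) of the preprint~\cite{TTD}; its Eqs.~(12) and~(14) give $0.10$.

\begin{table}[t]
\caption{Weak charges extracted from APV in ${}^{133}$Cs, and their distances from the value~\eqref{resultA} and from the window~\eqref{resultB}.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Source & $Q_W$ & From~\eqref{resultA} & From~\eqref{resultB}\\\hline
Ref.~\cite{Porsev} & $-73.16(35)$ & $+0.3\sigma$ & inside\\
Ref.~\cite{Dzuba} & $-72.58(43)$ & $+1.6\sigma$ & $+1.2\sigma$\\
Ref.~\cite{Sahoo} & $-73.71(35)$ & $-1.3\sigma$ & $-1.2\sigma$\\
Ref.~\cite{ErlerKumar} & $-72.41(42)$ & $+2.0\sigma$ & $+1.6\sigma$
\end{tabular}
\end{ruledtabular}
\end{table}

It remains to control light bosons. A real experiment weights the $n$th term of Eq.~\eqref{QWsum} by a factor $K_n$, which tends to one at large mass. We may set $K_Z=1$. The measured weak charge then differs from Eq.~\eqref{QW} by $\Delta=-(4\rho/g)\sum'w_ng_{Vn}(1-K_n)$. We have $\rho^2/g^2=\rho x/e^2\le x_W/e^2$. The Cauchy--Schwarz inequality and Eq.~\eqref{eta} therefore give, for any spectrum,
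\begin{equation}
|\Delta|\le\frac{4\sqrt{x_W\eta}}{e}\Big[{\sum_n}'g_{Vn}^2(1-K_n)^2\Big]^{1/2}.\label{finite}
\end{equation}
The prefactor is at most $0.253$ at $2\sigma$.

In an atom, $K_n=\langle Y_n*f\rangle/\langle f\rangle$~\cite{Piketty}. Here $f(r)$ is the electronic $s$--$p_{1/2}$ transition density with $f(0)=1$, $Y_n=m_n^2e^{-m_nr}/(4\pi r)$, and the brackets average over the nucleus. The identity $Y_n*f-f=Y_n*\nabla^2f/m_n^2$ implies $|1-K_n|\le\max|\nabla^2f|/(m_n^2\langle f\rangle)$.

To estimate this, take a uniformly charged nucleus of radius $R=6.2$ fm. At leading order in $Z\alpha$, the curvature is largest at the center, where $f\simeq1-(Z\alpha r/R)^2/2$~\cite{Khriplovich}. Thus $|1-K_n|\lesssim(22\ {\rm MeV}/m_n)^2$ in cesium. In terms of the mean couplings per nucleon $\bar g_n$,
\begin{equation}
|\Delta({}^{133}{\rm Cs})|\lesssim0.02\,\Big[{\sum_n}'\bar g_n^2\,({\rm GeV}/m_n)^4\Big]^{1/2}.
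\end{equation}
Equations~\eqref{resultA} and~\eqref{resultB} therefore apply down to masses of about 1 GeV for couplings of electromagnetic strength, and to lower masses for weaker couplings.

\textit{\underline{Discussions}} - The theories considered here can supply at most $0.16$ of the offset of $0.85$ reported in Ref.~\cite{ErlerKumar}. The full offset would require $\epsilon\ge0.012$, about $11\sigma$ from Eq.~\eqref{inputs}. With neutral bosons alone, it would also require $\delta M_W\approx0.7$ GeV. Similarly, the best-fit dark-photon shift of $0.46$ in Ref.~\cite{ThomasWang} implies $\delta M_W\approx0.4$ GeV, whatever the mass of the heavy dark photon. A confirmed offset would exclude the entire class at once. A revision of the SM prediction, such as that proposed in Ref.~\cite{Flambaum}, would move our window without changing its width.

The same reasoning applies to hydrogen and to polarized electron scattering. In the contact limit, Eq.~\eqref{proton} gives $-0.0017\le\delta Q_W(p)\le0.0030$ at $2\sigma$. For neutral extensions,
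\begin{equation}
\delta Q_W(p)=-\delta Q_W(e)=(1.4\pm2.1)\times10^{-4}.\label{pe}
\end{equation}

For M{\o}ller scattering we can also cover light bosons, because the electron magnetic moment limits the sum in Eq.~\eqref{finite}. With $r_n=m_n^2/m_e^2$, the vector couplings contribute~\cite{Leveille}
\begin{align}
\delta a_e^V&={\sum_n}'\frac{g_{Vn}^2}{4\pi^2}\int_0^1\frac{z^2(1-z)\,dz}{z^2+(1-z)r_n}\nonumber\\
&\ge\frac{5}{96\pi^2}{\sum_n}'\frac{g_{Vn}^2}{1+r_n}\,.
\end{align}
The second line is the Cauchy--Schwarz inequality: the numerator integrates to $1/12$, and its product with the denominator integrates to $(1+r_n)/30$.

Axial couplings cannot cancel this term. Their contribution is smaller in magnitude than $m_e^2\sum'g_{An}^2/m_n^2$~\cite{Leveille}. Equation~\eqref{axial} and $\sum_nw_ng_{An}=-g/4$ give $\sum_ng_{An}^2/m_n^2=1/(4v^2)$. After the $Z$ is subtracted, the axial contribution is at most $\sqrt2G_Fm_e^2(\rho-\rho_\ell)/4<3\times10^{-15}$.

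For masses above about 1 MeV, the recoil determinations of $\alpha$ are unaffected. The data~\cite{Fan,Morel,Parker} then give $\delta a_e^V<10^{-12}$, unless other new particles cancel it. In scattering, $1-K_n=Q^2/(m_n^2+Q^2)$, so
\begin{equation}
(1-K_n)^2(m_n^2+m_e^2)\le\frac{Q^4}{4(Q^2-m_e^2)}\simeq\frac{Q^2}4\,.
\end{equation}
The M{\o}ller asymmetry averages the weak charge over the two exchange channels. Their values of $Q^2$ add up to $2m_eE$ at beam energy $E$, so their mean $Q$ is at most $\sqrt{m_eE}$. For $E=11$ GeV, Eq.~\eqref{finite} becomes
\begin{equation}
|\Delta(e)|\le0.253\left(\frac{24\pi^2}{5}\frac{E}{m_e}\,\delta a_e^V\right)^{1/2}<2.6\times10^{-4}.
\end{equation}
Adding the $2\sigma$ edge of Eq.~\eqref{pe} gives a total shift below $9\times10^{-4}$. The MOLLER goal is an error of $1.1\times10^{-3}$~\cite{Czarnecki}. Under these conditions, no collection of neutral bosons, light or heavy, can move that measurement by even $1\sigma$.

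The requirement of equal charges in (ii) cannot be dropped. Consider a $U(1)$ extension with two doublets of different charge, one of which couples to all fermions, as in the dark $Z$ model~\cite{DLM}. Then $\mathcal M\bm t=-gv^2(\bm g_A-\bm d)$, with a nonzero $\bm d$ orthogonal to $\bm t$ and $\bm u$. Now add $\lambda(B-L)\bm d$ to every vector coupling, which is free of anomalies with three right-handed neutrinos. This leaves $\alpha$, $G_F$, $M_W$, $M_Z$, and $\rho_\ell$ unchanged. Since $\sum_nw_nd_n=0$, it shifts $Q_W$ by
\begin{equation}
-\frac{2\sqrt2}{G_F}\,\lambda\,(Z+N)\sum_n\frac{d_n^2}{m_n^2}\,,
\end{equation}
which takes any value as $\lambda$ varies. If gauge bosons were found to push $Q_W$ outside the window~\eqref{resultB}, further structure of this kind would have to accompany them.

Finally, our result affects the usual APV limit on the $Z'_\chi$ boson of $SO(10)$. That limit rests on $\delta Q_W\approx0.4(2N+Z)M_W^2/M_{Z'}^2$~\cite{MarcianoRosner,TTD}, which is $84M_W^2/M_{Z'}^2$ in cesium and neglects $Z$--$Z'$ mixing. With one doublet, the mixing is fixed and cancels this term. What remains is the shift of $M_W$. For the same grand-unified coupling, the mixing lowers $M_Z^2$ by the fraction $0.2M_W^2/M_{Z'}^2$. At fixed inputs, this gives $\delta M_W/M_W\approx0.14M_W^2/M_{Z'}^2$, and so
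\begin{equation}
\delta Q_W({}^{133}{\rm Cs})\approx14\,M_W^2/M_{Z'}^2\,.
\end{equation}
The APV mass limit in this model is thus weaker by a factor of about $2.5$ than the one usually quoted. The $W$ mass alone requires $M_{Z'}\gtrsim1.7$ TeV at $2\sigma$.

\end{document}
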